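# Shadowing of the axion-pion thermalization rate and its bound by the quark condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the $a\pi\leftrightarrow\pi\pi$ collision integral behind the axion hot dark matter (HDM) bound fails below the QCD crossover, even if the scattering amplitude is known exactly. The axial Ward identity bounds the isovector thermalization rate by the quark condensate. The rates obtained from unitarized chiral perturbation theory and from $\pi\pi$ data exceed this ceiling by 30–60% at $T\simeq150$ MeV. The missing effect is the rescattering of the virtual pion in the plasma, which we resum. We also derive non-perturbative upper and lower bounds on the rate from two Euclidean correlators. They merge in the chiral limit and give the exact rate there.

## Introduction

Thermal axions contribute to the effective number of neutrinos, $\Delta N_{\rm eff}$, and cosmological data turn this into an upper limit on the axion mass $m_a$. Below the crossover temperature $T_c\simeq155$ MeV, the standard production channel is $a\pi\leftrightarrow\pi\pi$ [1]. Di Luzio, Martinelli and Piazza [2] computed its rate at next-to-leading order in chiral perturbation theory (ChPT). They found that the expansion fails above 62 MeV, a value revised to about 70 MeV in Ref. [3].

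Later work improved the amplitude by unitarization [3] or by rescaling $\pi\pi$ data [4]. Both methods gave $m_a\lesssim0.24$ eV, and a subsequent analysis reached 0.16 eV [5]. One-loop thermal corrections [6] and kaon channels [7] have since been added. All these calculations insert an amplitude into a $2\leftrightarrow2$ collision integral. Lattice studies at light-like momentum have treated the gluonic coupling in the pure gauge theory [8,9].

In this Letter we examine the collision integral itself. An axion of momentum $k$ interacts through a virtual $\pi^0$, which stays coherent over a length $2k/m_\pi^2$. At $T=150$ MeV and $k=3T$ this is about 9 fm, while the pion mean free path is about 2.5 fm. Successive collisions are therefore not independent.

We first derive bounds on the rate that use no chiral or density expansion, and test the published rates against them. We then resum the multiple scatterings and discuss the HDM bound.

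Several ingredients are borrowed. Shadowing of the axial current through its pion pole goes back to Bell's work on neutrino-nucleus scattering [10]. The damping of mixing in a medium is familiar from neutrinos and dark photons [11], and the suppression of the zero-momentum axion rate by light quarks from Ref. [12]. Light-cone dispersion relations were developed for photons by Meyer [13] and applied to the topological charge by Neubauer and Moore [8]. Chiral sum rules at fixed spatial momentum appear in Ref. [14]. To our knowledge, the bounds and the resummed axion rate given below are new.

## The thermalization rate from the Ward identity

In the notation of Ref. [2], the isovector axion coupling is

$$
\mathscr L=-\frac{\theta}{f_\pi}\,\partial^\mu a\,A^3_\mu,\qquad \theta=\frac{3C_{a\pi}f_\pi}{2f_a}, \tag{1}
$$

where $A^3_\mu=\bar q\gamma_\mu\gamma_5\frac{\sigma^3}{2}q$ and $3C_{a\pi}=\frac{m_d-m_u}{m_d+m_u}+c_d^0-c_u^0$. We use $f_\pi=92.1$ MeV and $m_\pi=137$ MeV.

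We keep $m_d-m_u$ in $C_{a\pi}$, set $m_u=m_d=\hat m$ in the plasma, and neglect QED and $m_a$. Isospin then forbids interference with the isoscalar couplings, so the total rate is a sum of two non-negative terms. We study the isovector term. It is the quantity computed in Refs. [1–6], apart from an isospin-breaking correction to the amplitude of relative size $2\ell_7m_\pi^2/f_\pi^2\lesssim3\%$.

After an integration by parts, the axion couples to $O=\partial^\mu A^3_\mu=\hat m\,\bar q\,i\gamma_5\sigma^3q$. We define its retarded correlator on the light cone,

$$
g(\omega)=\frac{i}{f_\pi^2m_\pi^2}\int_{t>0} d^4x\;e^{i\omega(t-z)}\,\langle[O(x),O(0)]\rangle_T . \tag{2}
$$

At $T=0$ it is a constant, by Lorentz invariance. We fix its real, temperature-independent contact term by setting this constant to 1.

To order $1/f_a^2$ and to all orders in QCD, the axion distribution obeys $\dot f=\Gamma(k)(n_B-f)$ [15], with

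$$
\Gamma(k)=\theta^2m_\pi^2\,\frac{{\rm Im}\,g(k)}{k}\ \ge 0 . \tag{3}
$$

The thermalization rate of Refs. [2,3] is the thermal average of the absorption rate $(1+n_B)\Gamma$,

$$
\Gamma_a=\frac{1}{2\zeta_3T}\int_0^\infty dk\;W\,\Gamma(k),\qquad W=\frac{(k/2T)^2}{\sinh^2(k/2T)} . \tag{4}
$$

The operator $O$ does not overlap with any conserved density, so $g(0)$ is its static susceptibility. The axial Ward identity, $\int d^4x_E\langle O(x)O(0)\rangle=-\hat m\langle\bar uu+\bar dd\rangle$, then gives

$$
g(0)=r(T)\equiv1-\frac{\hat m\left[\langle\bar uu+\bar dd\rangle_T-\langle\bar uu+\bar dd\rangle_0\right]}{f_\pi^2m_\pi^2} . \tag{5}
$$

This is the subtracted chiral condensate, which is known from lattice QCD.

The commutator in Eq. (2) vanishes for $t<|z|$, so $g$ is analytic for ${\rm Im}\,\omega>0$. As in Refs. [8,13], we assume that it grows more slowly than $\omega^2$, as it does in perturbative QCD. Using $g(-\omega^*)=g(\omega)^*$,

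$$
g(\omega)=r+\frac{2\omega^2}{\pi}\int_0^\infty\frac{dk}{k}\,\frac{{\rm Im}\,g(k)}{k^2-\omega^2}. \tag{6}
$$

Let $\omega_n=2\pi nT$, $g_n=g(i\omega_n)$ and $w_n=\omega_n^2/(k^2+\omega_n^2)$. Setting $\omega=i\omega_n$ yields the sum rules

$$
\int_0^\infty dk\;w_n\,\Gamma(k)=\frac{\pi}{2}\,\theta^2m_\pi^2\,(r-g_n). \tag{7}
$$

## Non-perturbative bounds on the rate

Euler's product for $\sinh$ expresses the thermal weight through the same kernels, $W=\prod_{n\ge1}w_n^2$. Let $y=(k/2\pi T)^2$. Each factor satisfies $e^{-y/n^2}\le w_n\le1$, and $\sum_n2/n^2=\pi^2/3$. Hence

$$
\Big[1-\Big(\frac{\pi^2}{3}-\frac54\Big)y\Big]\,w_1w_2\ \le\ W\ \le\ w_1w_2 . \tag{8}
$$

Both sides are linear in $w_1$ and $w_2$, because

$$
w_1w_2=w_1-\tfrac13(w_2-w_1),\qquad y\,w_1w_2=\tfrac43(w_2-w_1).
$$

We multiply Eq. (8) by $\Gamma(k)\ge0$ and integrate with Eq. (7). The result is

$$
\boxed{\;r-g_1-\kappa\,(g_1-g_2)\ \le\ \frac{\Gamma_a}{\Gamma_*}\ \le\ r-g_1-\tfrac13(g_1-g_2)\;} \tag{9}
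$$

where

$$
\Gamma_*=\frac{\pi\,\theta^2m_\pi^2}{4\zeta_3T},\qquad \kappa=\frac{4(\pi^2-3)}{9}\simeq3.05 .
$$

Eq. (9) holds at any temperature and includes every process in the plasma. Two consequences follow without any knowledge of the amplitudes.

*A ceiling on the rate.* Eq. (7) implies $g_1\ge g_2$. Reflection positivity implies $g_1\ge-\delta$, where $\delta=\mathcal O(\hat m)$ comes from the vacuum pseudoscalar continuum (see the Supplementary Material). Therefore

$$
\Gamma_a\le\Gamma_*\,(r+\delta). \tag{10}
$$

We estimate $\delta\lesssim0.05$.

Ref. [4] uses a different average, $\bar\Gamma$, in which $W$ is replaced by $x^2/(e^x-1)$ with $x=k/T$. The ratio of this weight to $w_1$ peaks near $x=1.8$ and stays below 0.695. Thus $\bar\Gamma\le0.695\,\Gamma_*(r+\delta)$.

*The chiral limit.* The numerator of $g_n$ carries a factor $\hat m^2$, while $f_\pi^2m_\pi^2\propto\hat m$. Hence $g_n=\mathcal O(\hat m)$ for $n\ge1$, provided the lowest screening energy in sector $n$ stays above $\omega_n$ as $\hat m\to0$. This is the case when pions scatter in the medium, as Eq. (13) below shows explicitly. The two bounds in Eq. (9) then merge:

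$$
\Gamma_a=\frac{9\pi}{16\zeta_3}\,\frac{C_{a\pi}^2}{f_a^2}\,\frac{\hat m\,|\langle\bar uu+\bar dd\rangle_T|}{T}+\mathcal O(\hat m^2). \tag{11}
$$

This gives the rate at every fixed temperature in the chirally broken phase, to all orders in $T/f_\pi$. It also shows that the coefficient in Eq. (10) cannot be improved.

## Breakdown of the collision integral at finite temperature

Eq. (11) vanishes with the quark mass, as it must, since $A^3_\mu$ is then conserved and the coupling (1) is a total derivative. The collision integral does not vanish. At leading order (LO) it tends to $0.212\,(C_{a\pi}/f_af_\pi)^2T^5$ [2], which equals $\Gamma_*$ at

$$T\simeq1.4\,(m_\pi f_\pi^2)^{1/3}\simeq145\ {\rm MeV}.$$

This breakdown scale is distinct from the one found in Ref. [2]. For light enough quarks it lies inside the range where the chiral amplitude converges.

To test the published rates at the physical point, we use the continuum lattice condensate of Ref. [16]. It is normalized there with $(135\ {\rm MeV}\times86\ {\rm MeV})^2$ in place of $m_\pi^2f_\pi^2$, and equals 0.57(1) at 148 MeV and 0.49(1) at 153 MeV. In our normalization these values are $r=0.64$ and $r=0.57$. Since $r$ decreases with $T$, they serve as upper limits at 150 and 155 MeV.

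| Calculation | $T$ [MeV] | Published rate | Rate$/\Gamma_*$ | Ceiling |
|---|---|---|---|---|
| LO ChPT [3] | 155 | $0.163\,X$ | 1.14 | 0.62 |
| Unitarized [3] | 155 | $0.137\,X$ | 0.96 | 0.62 |
| Unitarized [6] | 155 | $0.117\,X$ | 0.82 | 0.62 |
| Unitarized, thermal loops [6] | 155 | $0.0817\,X$ | 0.57 | 0.62 |
| $\pi\pi$ data, $\bar\Gamma$ [4] | 150 | $\approx0.16\,\theta^2T^3/f_\pi^2$ | $\approx0.8$ | 0.48 |

*Table I. Published rates and the ceiling with $\delta=0.05$. Here $X=(C_{a\pi}/f_af_\pi)^2T^5=\frac49\theta^2T^5/f_\pi^4$. The last entry is the value $0.04\,\epsilon^2T^3/f_a^2$ of Ref. [4], with $\epsilon=3C_{a\pi}$. The 2% uncertainty of the lattice temperature scale shifts $r$ by about 0.05.*

Every rate based on vacuum amplitudes exceeds the ceiling, although the ceiling covers all hadrons and these rates include only pions. They therefore cannot be used as conservative lower limits on the isovector rate near $T_c$. The conclusion is insensitive to our estimate of $\delta$, since accommodating Ref. [3] would require $\delta\simeq0.4$.

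The thermal-loop rate of Ref. [6] passes this test narrowly. It too omits the effect described next, which first enters one chiral order higher.

## The resummed rate

We separate the graphs that fall apart when one pion line is cut. On the light cone, Dyson's equation gives

$$
g=m_\pi^2\Big[U+\frac{V^2}{m_\pi^2+\Sigma}\Big]\equiv\frac{m_\pi^2}{m_\pi^2+\Pi(\omega)} . \tag{12}
$$

Here $\Sigma$ is the pion self-energy, $f_\pi m_\pi^2V$ is the $O$-$\pi^0$ vertex, and $f_\pi^2m_\pi^4U$ is the remainder. All three are one-pion irreducible.

Each reducible pion propagator carries $q^2=0$ and contributes a factor $1/m_\pi^2$. The expansion of $g$ in loops or in density thus contains all powers of $\Sigma/m_\pi^2$. Since $\Sigma\sim T^6/f_\pi^4$ for $k\sim T$ [17], this ratio is not small above the scale found in the previous section.

The function $\Pi$ is free of these terms, because $m_\pi^2+\Pi=(m_\pi^2+\Sigma)/[V^2+U(m_\pi^2+\Sigma)]$. We therefore expand $\Pi$ rather than $g$.

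Its lowest order follows by matching to $g=1-\Pi/m_\pi^2+\dots$. At that order Eq. (3) is the usual collision integral, which we denote by $\theta^2\gamma(k)$, so ${\rm Im}\,\Pi=-k\gamma$. Eq. (5) fixes $\Pi(0)$, and the dispersion relation (6), taken at the same order, fixes the rest:

$$
\Pi(\omega)=m_\pi^2\Big(\frac1r-1\Big)-\frac{2\omega^2}{\pi}\int_0^\infty dk\,\frac{\gamma(k)}{k^2-\omega^2}. \tag{13}
$$

Inserting Eq. (12) into Eq. (3) gives

$$
\boxed{\;\Gamma(k)=\theta^2\gamma(k)\,S(k),\qquad S(k)=\frac{m_\pi^4}{[m_\pi^2+{\rm Re}\,\Pi(k)]^2+k^2\gamma(k)^2}\;} \tag{14}
$$

Previous calculations correspond to $S=1$. No new input is needed, since the existing rate and the condensate determine $S$.

Corrections to $\Pi$ are of relative order $T^2/f_\pi^2$, like those already neglected in $\gamma$. For $T\ll f_\pi$ and $m_\pi^2\sim T^6/f_\pi^4$, Eq. (14) is the complete LO rate at $k\sim T$, while the collision integral is wrong by a factor of order one.

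The resummed rate obeys all the sum rules (7) for any positive $\gamma$ (see the Supplementary Material). In terms of $I_n=\int_0^\infty dk\,w_n\gamma$, they become

$$
\int_0^\infty dk\;w_n\Gamma=\frac{\theta^2r^2I_n}{1+2rI_n/(\pi m_\pi^2)} . \tag{15}
$$

The right-hand side saturates as the scattering grows stronger. Eq. (14) also implies $\Gamma\le\theta^2m_\pi^4/(k^2\gamma)$, so stronger pion damping eventually produces fewer axions.

Table II illustrates the size of the effect with a closed-form model of $\gamma(k)$, described in the Supplementary Material.

| $T$ [MeV] | $S(T)$ | $S(2T)$ | $S(3T)$ | $S(5T)$ | $S(8T)$ | $\bar S_W$ | $\bar S_E$ |
|---|---|---|---|---|---|---|---|
| 100 | 1.0 | 1.1 | 1.3 | 1.0 | 0.50 | 1.1 | 1.0 |
| 120 | 1.0 | 1.4 | 1.1 | 0.38 | 0.17 | 0.9 | 0.7 |
| 150 | 1.4 | 0.70 | 0.22 | 0.08 | 0.05 | 0.5 | 0.3 |

*Table II. Model estimate of $S(k)$. The averages $\bar S_W$ and $\bar S_E$ use the weights $W\gamma$ and $k^3n_B\gamma$. They rescale $\Gamma_a$ and the energy production rate, respectively.*

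Soft axions are mildly enhanced, because the attractive $\pi\pi$ interaction moves the pion pole towards the light cone. Hard axions, which carry most of the energy, are strongly suppressed. The pion-gas approximation is not controlled near $T_c$, so the last row is only indicative.

## Implications for the axion HDM bound

A limit on $\Delta N_{\rm eff}$ fixes the decoupling temperature $T_D$. With the criterion $\Gamma_a(T_D)=H(T_D)$ of Ref. [2], where $H$ is the Hubble rate, the limit on $m_a$ scales as $\bar S^{-1/2}$. Table II then suggests that the pion-only limit weakens by 5–20% for $T_D=120$ MeV and by 40–85% for $T_D=150$ MeV. At $T_D=155$ MeV, the ceiling alone raises the mass inferred from the rate of Ref. [3] by about 25% or more, independently of the model.

We have not repeated the cosmological fit and do not quote a new limit on $m_a$. Such a fit should use Eq. (14) in the momentum-dependent Boltzmann equation. It should also include isoscalar production, for instance through kaons [7], which Eq. (10) does not constrain and which becomes relatively more important.

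Near $T_c$, Eq. (9) offers a first-principles alternative to the lattice calculation of $a\pi\to\pi\pi$ amplitudes proposed in Ref. [2]. Those amplitudes would determine only $\gamma$. The numbers $g_n$ contain the full medium effect and are Euclidean observables:

$$
g_n=1+\frac{1}{f_\pi^2m_\pi^2}\int dz\,\cosh(\omega_nz)\,\big[C_n(z;T)-C_n(z;0)\big], \tag{16}
$$

where $C_n(z;T)=\int d\tau\,d^2x_\perp\,e^{i\omega_n\tau}\langle O(x)O(0)\rangle_T$ is the non-static pion screening correlator. It has only quark-connected contractions, and no numerical analytic continuation is required.

In the model of Table II at 150 MeV, Eq. (9) gives $0.32\le\Gamma_a/\Gamma_*\le0.52$. The resummed value is 0.39 and the collision integral gives 0.77. A calculation of $g_1$ and $g_2$ could thus bracket the rate to about 25%, and would supply the lower bound that a reliable HDM limit requires.

## Supplementary Material

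**Positivity of $g_n$.** At Matsubara frequencies, the retarded correlator equals the Euclidean one at $k_z=i\omega_n$ [13]. Subtracting its vacuum value gives Eq. (16).

Now regard $z$ as Euclidean time. The operator $O$ is Hermitian and spinless, so reflection positivity makes $C_n(z)$ a sum of terms $e^{-E|z|}$ with non-negative coefficients. Causality requires $E\ge\omega_n$. With $\mu^2=E^2-\omega_n^2$, the Fourier transform of $C_n$ is, up to contact terms,

$$
\int_0^\infty d\mu^2\,\frac{\varrho_n(\mu^2)}{\mu^2+\omega_n^2+k_z^2},\qquad\varrho_n\ge0 .
$$

At $T=0$ the density is $f_\pi^2m_\pi^4\,\delta(\mu^2-m_\pi^2)+\varrho_c(\mu^2)$, where $\varrho_c$ is the continuum. The thermal-minus-vacuum difference needs no subtraction, because its operator product expansion starts with dimension-four operators and vanishes at large $k_z$.

At $k_z=i\omega_n$, the vacuum pion pole cancels the 1 in Eq. (16), leaving

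$$
g_n=\frac{1}{f_\pi^2m_\pi^2}\int_0^\infty\frac{d\mu^2}{\mu^2}\,(\varrho_n-\varrho_c). \tag{S1}
$$

Both densities carry the factor $\hat m^2$ from $O$. If $\varrho_n$ keeps a gap as $\hat m\to0$, then $g_n=\mathcal O(\hat m)$, as used in Eq. (11).

Dropping the non-negative $\varrho_1$ below any scale $\mu_0$ gives $g_1\ge-\delta$, with

$$
f_\pi^2m_\pi^2\,\delta=\int_0^{\mu_0^2}\frac{d\mu^2}{\mu^2}\,\varrho_c-\int_{\mu_0^2}^\infty\frac{d\mu^2}{\mu^2}\,(\varrho_1-\varrho_c). \tag{S2}
$$

This inequality is exact, and only its numerical evaluation is an estimate. For $\mu_0=2$ GeV, the second term is a thermal power correction, suppressed by $T^4/\mu_0^4$. In the first we use the free-quark density $\varrho_c=3\hat m^2\mu^2/4\pi^2$ with $\hat m=3.4$ MeV, which gives 0.022. Allowing a factor of two for QCD corrections leads to $\delta\lesssim0.05$.

**Consistency of the resummation.** Extending $\gamma$ to an even function, Eq. (13) reads

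$$
\frac{m_\pi^2+\Pi(\omega)}{\omega}=\frac{m_\pi^2}{r\,\omega}-\frac1\pi\int_{-\infty}^{\infty}dk\,\frac{\gamma(k)}{k-\omega}. \tag{S3}
$$

For $r>0$ and ${\rm Im}\,\omega>0$, both terms have negative imaginary part. Hence $m_\pi^2+\Pi$ has no zeros there, and $\omega g(\omega)$ is a Herglotz function. Its integral representation is equivalent to Eq. (6), so Eq. (7) holds. Substituting

$$g_n=\Big[\frac1r+\frac{2I_n}{\pi m_\pi^2}\Big]^{-1}>0$$

gives Eq. (15).

Eq. (14) can also be checked in the derivative basis of Ref. [2]. At $\hat m=0$, chiral symmetry makes the quadratic effective action depend only on $\pi^0-\theta a$. To leading order in the mass it is therefore

$$
\tfrac12(q^2-\Sigma)(\pi^0-\theta a)^2-\tfrac12m_\pi^2(\pi^0)^2 .
$$

Integrating out $\pi^0$ at $q^2=0$ gives the axion self-energy

$$
\Pi_a=\theta^2\Sigma-\frac{\theta^2\Sigma^2}{m_\pi^2+\Sigma}=\frac{\theta^2m_\pi^2\,\Sigma}{m_\pi^2+\Sigma}. \tag{S4}
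$$

The term $\theta^2\Sigma$ reproduces the collision integral. The second term is the medium-induced axion-pion mixing, and it cancels the first as $m_\pi\to0$. The rate $-{\rm Im}\,\Pi_a/k$ is Eq. (14).

**The model in Table II.** Let $F(\nu)$ be the forward $\pi^0\pi$ amplitude summed over target charges, with $\nu=s-m_\pi^2$. It approximates the axion amplitude divided by $\theta^2$ [4]. At first order in the density,

$$
\gamma(k)=\frac1k\int\frac{d^3p\;e^{-E/T}}{(2\pi)^32E}\,{\rm Im}F=\frac{T}{16\pi^2k^2}\int d\nu\;{\rm Im}F(\nu)\,e^{-(\nu/4k+m_\pi^2k/\nu)/T}. \tag{S5}
$$

We take a narrow $\rho$ meson on a constant background, ${\rm Im}F=A\,\delta(\nu-\nu_\rho)+\sigma_0\nu$. Here $\nu_\rho=m_\rho^2-m_\pi^2=0.582$ GeV$^2$ and

$$A=\frac{96\pi^2m_\rho\Gamma_\rho}{\sqrt{1-4m_\pi^2/m_\rho^2}}=117\ {\rm GeV}^2.$$

The value $\sigma_0=30$ mb is a rough representation of the $S$ waves. The rate peaks near $k_0=\nu_\rho/8T$, where it equals

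$$
\gamma_0=\frac{4AT^3}{\pi^2\nu_\rho^2}\,e^{-2-m_\pi^2/8T^2}+\frac{\sigma_0m_\pi^2T}{2\pi^2}K_2(m_\pi/T).
$$

At the same order in the density, $1/r=1+3m_\pi TK_1(m_\pi/T)/(4\pi^2f_\pi^2)$.

To obtain closed forms, we replace Eq. (S5) by the profile $\gamma=4\gamma_0u^2/(1+u^2)^2$, with $u=k/k_0$. Eqs. (13) and (14) then give

$$
\Pi(\omega)-\Pi(0)=-\frac{2\gamma_0k_0\,\omega^2}{(k_0-i\omega)^2},\qquad S=\frac{r^2(1+u^2)^2}{[1-(1+h)u^2]^2+4u^2}, \tag{S6}
$$

where $h=2r\gamma_0k_0/m_\pi^2$. The parameters are:

| $T$ [MeV] | $k_0$ [MeV] | $\gamma_0$ [MeV] | $r$ | $h$ |
|---|---|---|---|---|
| 100 | 727 | 20.4 | 0.961 | 1.52 |
| 120 | 606 | 38.2 | 0.935 | 2.31 |
| 150 | 485 | 79.7 | 0.886 | 3.65 |

The averages in Table II are trapezoidal sums with unit step in $k/T$, evaluated by hand. At 150 MeV the model gives $g_1=0.342$ and $g_2=0.268$. As a check of the normalization, setting $S=1$ gives $\Gamma_a=72\,\theta^2$ MeV at 155 MeV, compared with $76\,\theta^2$ MeV in Ref. [3].
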